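\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\leb}{Leb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{An elementary proof of the slope heuristics in heteroscedastic regression with piecewise polynomial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study penalized least-squares selection among models of piecewise polynomial functions, when the design is random and the noise is bounded and heteroscedastic. In this setting, Saumard proved that there is a minimal penalty, that twice this penalty is optimal, and that a hold-out penalty is optimal too. We give a short, self-contained proof of these three theorems. Its only probabilistic tool is Bernstein's inequality for real martingales. It uses neither empirical process theory nor sup-norm consistency of the estimators, and it improves the error in the leading constant of the oracle inequalities from $(\ln n)^{-1/4}$ to $(\ln n)^{-1/2}$.
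\end{abstract}

\section{Introduction}

Since Akaike \cite{Aka} and Mallows \cite{Mal}, a standard way of choosing among estimators has been to minimize the empirical risk plus a penalty. The right size of the penalty depends on the unknown law of the data. Birg\'e and Massart \cite{BM} found, in a Gaussian framework, that the procedure overfits grossly below a certain level of penalization and is optimal at twice that level. These two facts form the \emph{slope heuristics}. Arlot's survey \cite{Arl19} describes the subject and contains a self-contained proof for a fixed design with Gaussian noise. See also Lerasle \cite{Ler} for density estimation and Massart and Rivoirard \cite{MR} for Rademacher errors.

For a random design and heteroscedastic noise, the slope heuristics was proved by Arlot and Massart \cite{AM} for histograms and by Saumard \cite{S13} for piecewise polynomial functions. The main difficulty is to show that the true and the empirical excess losses of a least-squares estimator concentrate around the same value, for dimensions up to $n/(\ln n)^2$. The proof in \cite{S13} imports this fact from a long companion paper \cite{S12}. There, the model is sliced into spheres, and the supremum of the empirical process over each slice is estimated from both sides. This requires the inequalities of Bousquet and Klein--Rio, a contraction principle, a localized basis and a separate proof of consistency in sup-norm. Navarro and Saumard \cite{NS} extended the method to strongly localized bases. Saumard \cite{S17,S18} later found shorter concentration arguments, again based on empirical processes. For linear models these reach dimension $\sqrt n/\ln n$, which is not enough for the theorems of \cite{S13}.

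In this paper we prove those theorems from scratch. By the normal equations, both excess losses are close to the squared norm of one empirical mean, as soon as the empirical Gram matrix is close to the identity. This matrix is block diagonal with blocks of bounded size, so it can be controlled entry by entry. The squared norm, once centered, is the final value of a martingale, and one application of Bernstein's inequality bounds both of its tails (Lemma \ref{lem:norm}). The rest is deterministic. In particular, the dimensions of the selected and oracle models need not be localized before the oracle inequality is proved, and the hold-out theorem follows by polarization.

The ingredients are classical. The analysis of least squares through the Gram matrix appears, for instance, in Baraud \cite{Bar}, Cohen, Davenport and Leviatan \cite{CDL}, Hsu, Kakade and Zhang \cite{HKZ} and Catoni \cite{Cat}. Bernstein's inequality for martingales is found in Freedman \cite{Fre}, and stopping a martingale in order to apply it is a standard device. The martingale we use is the usual one for $U$-statistics of order two, see Houdr\'e and Reynaud-Bouret \cite{HR}. Proving optimality by comparing the criterion with the loss, uniformly over the models, goes back at least to Li \cite{Li}. The decomposition of the criterion, the treatment of its bias term and the comparison with two reference models follow \cite{AM,S13}. Our contribution is to show that these simple tools suffice, in the whole range of dimensions.

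Section \ref{sec:frame} sets the framework. Sections \ref{sec:slope} and \ref{sec:ho} state the results on the slope heuristics and on hold-out penalization. Section \ref{sec:proofs} contains the proofs.

\section{Statistical framework}\label{sec:frame}

\subsection{Penalized least-squares model selection}

We observe $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)$ with law $P$, where
\[
Y=s_*(X)+\sigma(X)\varepsilon,\qquad \E[\varepsilon\mid X]=0,\qquad \E[\varepsilon^2\mid X]=1 .
\]
Let $P^X$ be the law of $X$, $\|\cdot\|_2$ the norm of $L_2(P^X)$ and $P_n$ the empirical measure. The least-squares contrast is $Ks(x,y)=(y-s(x))^2$, so that $P(Ks-Ks_*)=\|s-s_*\|_2^2$. We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the operator norm of a matrix.

Let $\cM_n$ be a finite collection of linear spaces of functions, called models. A model $M$ has finite dimension $D_M$. We denote by $s_M$ the orthogonal projection of $s_*$ onto $M$ and by $s_n(M)$ any minimizer of $P_nKs$ over $M$. The bias of the model and the excess loss of its estimator are
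\[
b_M=\|s_M-s_*\|_2^2,\qquad \ell(M)=\|s_n(M)-s_*\|_2^2 .
\]
An oracle $M_*$ is a minimizer of $\ell$ over $\cM_n$. A penalty is a possibly random function $\pen:\cM_n\to\mathbb R$. It selects
\begin{equation}\label{eq:select}
\hM\in\arg\min_{M\in\cM_n}\{P_nKs_n(M)+\pen(M)\}.
\end{equation}

\subsection{Piecewise polynomial functions}

Let $X$ take its values in $[0,1]$ and fix an integer $r\ge0$. Each model $M$ is attached to a finite partition $\mathcal P_M$ of $[0,1]$ into intervals, called cells. It consists of all functions that are polynomial of degree at most $r$ on each cell, so $D_M=(r+1)|\mathcal P_M|$.

Choosing $r+1$ orthonormal polynomials on each cell gives a basis of $M$ that is orthonormal in $L_2(P^X)$. We view it as a vector-valued function $\varphi=(\varphi_1,\dots,\varphi_{D_M})^\top$. If $\varphi_j$ and $\varphi_k$ belong to different cells, then $\varphi_j\varphi_k=0$.

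\section{The slope heuristics}\label{sec:slope}

\subsection{Underlying concepts}\label{sec:concepts}

The true excess loss on $M$, the empirical excess loss on $M$ and the fluctuation of the bias are
\[
p_1=P(Ks_n(M)-Ks_M),\qquad p_2=P_n(Ks_M-Ks_n(M)),\qquad \bar\delta=(P_n-P)(Ks_M-Ks_*).
\]
Subtracting $P_nKs_*$ from the criterion in (\ref{eq:select}) does not change $\hM$. If $\crit(M)$ denotes the result, then
\begin{equation}\label{eq:decomp}
\ell(M)=b_M+p_1,\qquad \crit(M)=b_M-p_2+\bar\delta+\pen(M).
\end{equation}
The candidate for the minimal penalty is
\[
\pen_{\min}(M)=\E[p_2].
\]
A smaller penalty fails to compensate the term $-p_2$. Twice this penalty makes $\crit$ close to $\ell$, provided that $p_1$ and $p_2$ are both close to $\E[p_2]$.

To compare $p_1$ and $p_2$, introduce
\[
G=P_n\big[\varphi(X)\varphi(X)^\top\big],\qquad Z=P_n\big[(Y-s_M(X))\varphi(X)\big].
\]
We have $\E G=\Id$, and $\E Z=0$ because $s_*-s_M$ is orthogonal to $M$. For $s=s_M+\langle u,\varphi\rangle$, expanding the square gives
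\begin{equation}\label{eq:expand}
P_n(Ks-Ks_M)=u^\top Gu-2\langle u,Z\rangle,\qquad P(Ks-Ks_M)=|u|^2 .
\end{equation}
When $G$ is invertible, the estimator therefore corresponds to $u=G^{-1}Z$, and
\begin{equation}\label{eq:p1p2}
p_1=Z^\top G^{-2}Z,\qquad p_2=Z^\top G^{-1}Z .
\end{equation}
So it will be enough to show that $G$ is close to $\Id$ and that $|Z|^2$ is close to its mean.

\subsection{Assumptions and comments}

We work under the set of assumptions (\textbf{SAPP}) of \cite{S13}. It consists of the degree bound $r$ and the following conditions, in which all constants are positive and independent of $n$ and of $M\in\cM_n$.

\begin{description}
\item[(P1)] $\mathrm{Card}(\cM_n)\le c_{\cM}n^{\alpha_{\cM}}$.
\item[(P2)] $1\le D_M\le A_{\cM,+}\,n(\ln n)^{-2}\le n$.
\item[(P3)] There are $M_0,M_1\in\cM_n$ with $n^{1/(1+\beta_+)}\le D_{M_0}\le c_{rich}\,n^{1/(1+\beta_+)}$ and $D_{M_1}\ge A_{rich}\,n(\ln n)^{-2}$.
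\item[(Ap$_u$)] $b_M\le C_+D_M^{-\beta_+}$.
\item[(An)] $\sigma(X)\ge\sigma_{\min}$ almost surely.
\item[(Ab)] $|Y|\le A$ almost surely.
\item[(Ad$_{\leb}$)] $P^X$ has a Lebesgue density with values in $[c_{\min},c_{\max}]$.
\item[(Alr)] $|\mathcal P_M|\leb(I)\ge c_{\cM,\leb}$ for every $I\in\mathcal P_M$.
\end{description}

The next condition is not part of (\textbf{SAPP}). It serves only to remove remainder terms.

\begin{description}
\item[(Ap)] In addition to (\textbf{Ap}$_u$), $b_M\ge C_-D_M^{-\beta_-}$.
\end{description}

We call a model \emph{large} if $D_M\ge A_{\cM,+}(\ln n)^3$, and \emph{small} otherwise. From now on, every constant and every threshold $n_0$ may depend on the constants in (\textbf{SAPP}). Only further dependences are indicated.

\subsection{Statement of the theorems}\label{sec:theorems}

The two statements below are Theorems 2 and 3 of \cite{S13}, in the numbering of the arXiv version.

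\begin{theorem}[Minimal penalty]\label{thm:min}
Assume (\textbf{SAPP}), and let $A_{\pen}\in[0,1)$ and $A_p>0$. Suppose that $\pen\ge0$ and that, with probability at least $1-A_pn^{-2}$,
\begin{equation}\label{eq:under}
\pen(M_1)\le A_{\pen}\pen_{\min}(M_1).
\end{equation}
There is $A_1=A_1(A_{\pen})>0$ such that, for $n\ge n_0(A_{\pen})$, with probability at least $1-(1+A_p)n^{-2}$,
\[
D_{\hM}\ge\frac{A_1n}{(\ln n)^2}\qquad\text{and}\qquad
\ell(\hM)\ge\frac{n^{\beta_+/(1+\beta_+)}}{(\ln n)^3}\,\ell(M_*).
\]
\end{theorem}

\begin{theorem}[Optimal penalty]\label{thm:opt}
Assume (\textbf{SAPP}), and let $\delta\in[0,1)$ and $A_p,A_r>0$. Suppose that, with probability at least $1-A_pn^{-2}$,
\begin{align}
|\pen(M)-2\pen_{\min}(M)|&\le\delta\,\big(b_M+\pen_{\min}(M)\big)&&\text{for all large }M,\label{eq:large}\\
|\pen(M)|&\le A_r\Big(\frac{b_M}{(\ln n)^2}+\frac{(\ln n)^3}{n}\Big)&&\text{for all small }M.\label{eq:small}
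\end{align}
There are constants $A_2$ and $A_3=A_3(A_r)$ such that, with $\theta_n=A_2(\ln n)^{-1/2}$ and for $n\ge n_0(\delta)$, with probability at least $1-(1+A_p)n^{-2}$,
\begin{equation}\label{eq:dim}
D_{\hM}\le\frac{A_2}{1-\delta}\,n^{1/(1+\beta_+)}
\end{equation}
and
\begin{equation}\label{eq:oracle}
\ell(\hM)\le\Big(\frac{1+\delta}{1-\delta}+\frac{4\theta_n}{(1-\delta)^2}\Big)\ell(M_*)+\frac{A_3}{1-\delta}\,\frac{(\ln n)^3}{n}.
\end{equation}
If (\textbf{Ap}) also holds and $n\ge n_0(\delta,A_r,C_-,\beta_-)$, then on the same event $\hM$ is large and (\ref{eq:oracle}) holds without its last term.
\end{theorem}

Theorem \ref{thm:opt} is sharper than the original in two respects. There, $\theta_n$ is of order $(\ln n)^{-1/4}$. Also, the dimension bound there is $n^{\eta+1/(1+\beta_+)}$ for a fixed $\eta>0$, which follows from (\ref{eq:dim}) for $n\ge n_0(\delta,\eta)$.

On a few points we follow the proofs of \cite{S13} rather than its printed statements. Condition (\ref{eq:small}) bears on the small models, the probability in Theorem \ref{thm:min} involves $A_p$, and the threshold under (\textbf{Ap}) involves $A_r$. Finally, the remainder in (\ref{eq:oracle}) carries a factor $1/(1-\delta)$. This factor arises in the original proof as well, and Remark \ref{rem:delta} shows that it cannot be omitted.

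\section{Hold-out penalization}\label{sec:ho}

The function $\pen_{\min}$ depends on $P$. The following data-driven substitute for $2\pen_{\min}$ was proposed in \cite{S13}, and is related to Arlot's resampling penalties \cite{Arl09}. Split the sample into two fixed parts, of sizes $n_1$ and $n_2=n-n_1$, with empirical measures $P_{n_1}$ and $P_{n_2}$. Let $s_{n_1}(M)$ be a least-squares estimator computed from the first part, and set
\[
\pen_{ho}(M)=\frac{n_1}{n}\,(P_{n_2}-P_{n_1})\,Ks_{n_1}(M).
\]
The case $n_1=n_2$ of the next statement contains Theorem 4 of \cite{S13}.

\begin{theorem}\label{thm:ho}
Assume (\textbf{SAPP}) and $n_1,n_2\ge cn$ for some $c>0$. Let $\hM$ be selected by $\pen_{ho}$. There is $A_4=A_4(c)$ such that, for $n\ge n_0(c)$, with probability at least $1-3n^{-2}$,
\[
D_{\hM}\le A_4\,n^{1/(1+\beta_+)}\qquad\text{and}\qquad
\ell(\hM)\le\Big(1+\frac{A_4}{\sqrt{\ln n}}\Big)\ell(M_*)+A_4\frac{(\ln n)^3}{n}.
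\]
If (\textbf{Ap}) also holds and $n\ge n_0(c,C_-,\beta_-)$, then on the same event $\hM$ is large and the last term can be removed.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We write $U=O(W)$ when $|U|\le CW$ for a deterministic constant $C$ that does not depend on $n$ or $M$. We always assume that $n\ge n_0$.

\subsection{A more general setting}\label{sec:general}

Apart from one step, the proofs use the form of the models only through the following envelope condition.

\begin{description}
\item[(Ae)] There is $B\ge1$ such that $\|s_M\|_\infty\le B$ and $\sup_x|\varphi(x)|^2\le BD_M$ for all $M\in\cM_n$.
\end{description}

Let us check that (\textbf{SAPP}) implies (\textbf{Ae}). All norms on the polynomials of degree at most $r$ on $[0,1]$ are equivalent. By an affine change of variable, there is thus a constant $c_r$ such that, for every such polynomial $q$ and every cell $I$,
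\[
\sup_Iq^2\le\frac{c_r}{c_{\min}\leb(I)}\int_Iq^2\,dP^X .
\]
For each of the $r+1$ basis functions of the cell, the integral equals one. Hence (\textbf{Alr}) gives $|\varphi|^2\le c_rD_M/(c_{\min}c_{\cM,\leb})$. Next, $s_M\mathbf 1_I$ is the projection of $s_*\mathbf 1_I$ onto $M$, and $|s_*|\le A$. So for $q=s_M$ the integral is at most $A^2c_{\max}\leb(I)$, and $s_M^2\le c_rA^2c_{\max}/c_{\min}$.

Remark \ref{rem:general} treats the one remaining step for arbitrary models satisfying (\textbf{Ae}).

\subsection{Proofs related to Section \ref{sec:theorems}}

We start with a simple form of Bernstein's inequality for martingales \cite{Fre}, together with its usual proof.

\begin{lemma}\label{lem:bern}
Let $\Delta_1,\dots,\Delta_m$ be martingale differences for a filtration $(\mathcal F_i)$, with $|\Delta_i|\le h$ and $\E[\Delta_i^2\mid\mathcal F_{i-1}]\le w$ for constants $h,w>0$. For $t>0$, with probability at least $1-2e^{-t}$,
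\[
\max_{k\le m}\Big|\sum_{i\le k}\Delta_i\Big|\le2\sqrt{mwt}+ht .
\]
\end{lemma}

\begin{proof}
Let $1/\lambda=h+\sqrt{mw/t}$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the process $\exp(\lambda\sum_{i\le k}\Delta_i-k\lambda^2w)$ is a nonnegative supermartingale starting at one. With probability at least $1-e^{-t}$ it never exceeds $e^t$. In that case all partial sums are at most $\lambda mw+t/\lambda\le2\sqrt{mwt}+ht$. The same argument applies to $-\Delta_i$.
\end{proof}

In particular, if $P_m$ is the empirical measure of $m$ observations and $f$ is bounded, then with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:bern}
|(P_m-P)f|\le2\sqrt{\frac{t\,Pf^2}{m}}+\frac{2t\|f\|_\infty}{m}.
\end{equation}

The next lemma takes the place of the concentration inequalities for suprema of empirical processes.

\begin{lemma}\label{lem:norm}
Let $\zeta_1,\dots,\zeta_m$ be i.i.d.\ centered random vectors with $|\zeta_1|^2\le d$, where $0<d\le m$, and with $\E\langle u,\zeta_1\rangle^2\le|u|^2$ for all $u$. Put $S_k=\zeta_1+\dots+\zeta_k$ and $\mu=\E|\zeta_1|^2$. If $t>0$ and $\gamma:=9\sqrt{t/d}+4t/\sqrt m\le1$, then with probability at least $1-2e^{-t}$,
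\[
\big||S_m|^2-m\mu\big|\le\gamma md .
\]
\end{lemma}

\begin{proof}
Consider the increments of $|S_k|^2-k\mu$, switched off when the sum is too large:
\[
\Delta_i=\big(2\langle S_{i-1},\zeta_i\rangle+|\zeta_i|^2-\mu\big)\,\mathbf 1\{|S_{i-1}|^2\le2md\}.
\]
They are martingale differences for the natural filtration, and
\[
|\Delta_i|\le2d\sqrt{2m}+d\le4d\sqrt m,\qquad
\E[\Delta_i^2\mid\mathcal F_{i-1}]\le8\cdot2md+2d^2\le18md .
\]
By Lemma \ref{lem:bern}, with probability at least $1-2e^{-t}$, all their partial sums are bounded in absolute value by $2m\sqrt{18dt}+4dt\sqrt m\le\gamma md$.

On this event no increment is switched off. Indeed, the first indicator equals one since $S_0=0$. If the first $k$ indicators equal one, then
\[
|S_k|^2=k\mu+\sum_{i\le k}\Delta_i\le md+\gamma md\le2md,
\]
so the next one does too. The equality in this display therefore holds for $k=m$, which proves the lemma.
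\end{proof}

We now return to regression. Set
\[
\rho_n=(\ln n)^{-1/2},\qquad d_M=D_M+(\ln n)^2,\qquad R_M=b_M+\frac{d_M}{n},\qquad
V_M=\E\big[(Y-s_M(X))^2|\varphi(X)|^2\big].
\]
We have $\sigma_{\min}^2\le\E[(Y-s_M(X))^2\mid X]\le(A+B)^2$ and $\E|\varphi(X)|^2=D_M$. Hence
\begin{equation}\label{eq:V}
\sigma_{\min}^2D_M\le V_M\le(A+B)^2D_M .
\end{equation}
The following proposition gathers the probabilistic estimates for all three theorems. We state it for a subsample, in view of Theorem \ref{thm:ho}.

\begin{proposition}\label{prop:main}
Let $cn\le m\le n$, where constants may depend on $c>0$. Compute $G$, $Z$, $p_1$, $p_2$ and $\bar\delta$ from a fixed subsample of size $m$. With probability at least $1-n^{-2}$, for all $M\in\cM_n$:
\begin{enumerate}
\item[(a)] $\|G-\Id\|=O(\rho_n)$;
\item[(b)] $\bar\delta=O(\rho_nR_M)$;
\item[(c)] each of $|Z|^2$, $p_1$ and $p_2$ equals $V_M/m+O(\rho_nd_M/n)$.
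\end{enumerate}
Moreover,
\begin{equation}\label{eq:penmin}
\pen_{\min}(M)=V_M/n+O(\rho_nd_M/n).
\end{equation}
\end{proposition}

\begin{proof}
Take $t=(\alpha_{\cM}+5)\ln n$. For each model we shall use at most $n^2+2$ inequalities, each of which fails with probability at most $2e^{-t}$. By (\textbf{P1}), the total probability of failure is $O(n^{-3})$, hence at most $n^{-2}$.

(a) For $f=\varphi_j\varphi_k$, both $\|f\|_\infty$ and $Pf^2$ are at most $BD_M$. Also $tD_M/m=O(\rho_n^2)$ by (\textbf{P2}). So (\ref{eq:bern}) shows that every entry of $G-\Id$ is $O(\rho_n)$. This matrix is block diagonal with blocks of size $r+1$, so its norm is $O(\rho_n)$.

(b) The function $f=Ks_M-Ks_*=(s_*-s_M)(2Y-s_M-s_*)$ satisfies $\|f\|_\infty=O(1)$ and $Pf^2=O(b_M)$. Since $b_M\le R_M$ and $t/m=O(\rho_n^2R_M)$, the claim follows from (\ref{eq:bern}).

(c) Apply Lemma \ref{lem:norm} with $d=d_M$ and
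\[
\zeta_i=\frac{(Y_i-s_M(X_i))\,\varphi(X_i)}{(A+B)\sqrt B}.
\]
These vectors are centered. Their two required bounds follow from (\textbf{Ae}) and the orthonormality of $\varphi$. We have $d_M\le m$ by (\textbf{P2}), and $\gamma=O(\rho_n)$ because $d_M\ge(\ln n)^2$. The lemma gives the estimate for $|Z|^2$, and in particular $|Z|^2=O(d_M/n)$ by (\ref{eq:V}). By (a) and (\ref{eq:p1p2}), both $p_1$ and $p_2$ equal $(1+O(\rho_n))|Z|^2$. This proves (c).

Finally, let $m=n$. We always have $0\le p_2\le P_nKs_M\le(A+B)^2$, and $V_M/n$ lies in the same interval. So the exceptional event contributes $O(n^{-2})$ to $\E[p_2-V_M/n]$, and (\ref{eq:penmin}) follows from (c).
\end{proof}

Let $\Omega_n$ be the event of Proposition \ref{prop:main} for the whole sample. The rest of this subsection is deterministic and takes place on $\Omega_n$. There, (\ref{eq:decomp}) becomes
\begin{align}
\ell(M)&=b_M+\pen_{\min}(M)+O(\rho_nR_M),\label{eq:loss}\\
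\crit(M)&=b_M-\pen_{\min}(M)+\pen(M)+O(\rho_nR_M).\label{eq:crit}
\end{align}
Large models satisfy $d_M\le2D_M$. So (\ref{eq:V}), (\ref{eq:penmin}) and (\ref{eq:loss}) give
\begin{equation}\label{eq:order}
\pen_{\min}(M)=O(d_M/n)\ \text{ for all }M,\qquad R_M=O(\ell(M))\ \text{ for large }M .
\end{equation}
By (\textbf{P3}) and (\textbf{Ap}$_u$), the model $M_0$ is large and
\begin{equation}\label{eq:M0}
\ell(M_*)\le\ell(M_0)=O(R_{M_0})=O\big(n^{-\beta_+/(1+\beta_+)}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We work on the part of $\Omega_n$ where (\ref{eq:large}) and (\ref{eq:small}) hold. Subtracting (\ref{eq:loss}) from (\ref{eq:crit}) gives
\begin{equation}\label{eq:diff}
\crit(M)-\ell(M)=\pen(M)-2\pen_{\min}(M)+O(\rho_nR_M).
\end{equation}
We claim that, for all $M$,
\begin{equation}\label{eq:compare}
|\crit(M)-\ell(M)|\le(\delta+\theta_n)\,\ell(M)+\Gamma_n\mathbf 1\{M\text{ is small}\},
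\end{equation}
where $\theta_n=A_2\rho_n$ and $\Gamma_n=A_3(\ln n)^3/(4n)$, with $A_2$ and $A_3(A_r)$ large enough.

If $M$ is large, then (\ref{eq:large}) and (\ref{eq:loss}) bound the absolute value of (\ref{eq:diff}) by $\delta\ell(M)+O(\rho_nR_M)$, and (\ref{eq:order}) gives the claim. If $M$ is small, then $d_M/n$ and $\pen_{\min}(M)$ are $O((\ln n)^3/n)$, and $b_M\le\ell(M)$. The claim now follows from (\ref{eq:small}) and the inequality
\[
A_rb_M(\ln n)^{-2}\le\rho_nb_M+A_rA^2e^{A_r}/n .
\]
In this inequality, the first term on the right suffices if $A_r\le\ln n$. The second suffices otherwise, since $b_M\le A^2$.

We use nothing more about the penalty than (\ref{eq:compare}). Take $n$ so large that $\theta_n\le(1-\delta)/2$. Since $\crit(\hM)\le\crit(M)$, every model $M$ satisfies
\begin{equation}\label{eq:master}
\ell(\hM)\le\kappa\,\ell(M)+\frac{4\Gamma_n}{1-\delta}\,\mathbf 1\{M\text{ or }\hM\text{ is small}\},
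\end{equation}
where
\[
\kappa=\frac{1+\delta+\theta_n}{1-\delta-\theta_n}\le\frac{1+\delta}{1-\delta}+\frac{4\theta_n}{(1-\delta)^2}\le\frac4{1-\delta}.
\]
Taking $M=M_*$ gives (\ref{eq:oracle}).

The bound (\ref{eq:dim}) is clear if $\hM$ is small. If $\hM$ is large, then $D_{\hM}/n=O(\ell(\hM))$ by (\ref{eq:order}), and $\ell(\hM)\le4\ell(M_0)/(1-\delta)$ by (\ref{eq:master}). So (\ref{eq:dim}) follows from (\ref{eq:M0}), for $A_2$ large enough.

Finally, assume (\textbf{Ap}). Every small model has $\ell(M)\ge b_M\ge C_-A_{\cM,+}^{-\beta_-}(\ln n)^{-3\beta_-}$. On the other hand, (\ref{eq:master}) gives
\[
\ell(M_*)\le\ell(\hM)\le\frac{4(\ell(M_0)+\Gamma_n)}{1-\delta},
\]
and the right side decreases at least like a power of $n$, by (\ref{eq:M0}). So for $n\ge n_0(\delta,A_r,C_-,\beta_-)$, neither $M_*$ nor $\hM$ is small, and (\ref{eq:master}) with $M=M_*$ has no remainder.
\end{proof}

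\begin{proof}[Proof of Theorem \ref{thm:min}]
We work on the part of $\Omega_n$ where (\ref{eq:under}) holds. In (\ref{eq:crit}), the term $b_M$ absorbs the error $O(\rho_nb_M)$. Since $\pen\ge0$, (\ref{eq:order}) yields a constant $C$ such that
\[
\crit(M)\ge-Cd_M/n\qquad\text{for all }M .
\]
By (\textbf{P2}), (\textbf{P3}) and (\textbf{Ap}$_u$), both $b_{M_1}$ and $\rho_nR_{M_1}$ are $o((\ln n)^{-2})$. So (\ref{eq:crit}), (\ref{eq:under}), (\ref{eq:penmin}) and (\ref{eq:V}) give, for $n\ge n_0(A_{\pen})$,
\[
\crit(M_1)\le-\tfrac12(1-A_{\pen})\,\sigma_{\min}^2A_{rich}\,(\ln n)^{-2}.
\]
As $\crit(\hM)\le\crit(M_1)$, we get $d_{\hM}\ge2A_1n(\ln n)^{-2}$ with $A_1=(1-A_{\pen})\sigma_{\min}^2A_{rich}/(4C)$. For $n\ge n_0(A_{\pen})$, it follows that $\hM$ is large and that $D_{\hM}\ge A_1n(\ln n)^{-2}$. Then $A_1(\ln n)^{-2}=O(\ell(\hM))$ by (\ref{eq:order}), and (\ref{eq:M0}) gives
\[
\ell(M_*)/\ell(\hM)=O\big(A_1^{-1}(\ln n)^2\,n^{-\beta_+/(1+\beta_+)}\big).
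\]
For $n\ge n_0(A_{\pen})$, this is at most $(\ln n)^3n^{-\beta_+/(1+\beta_+)}$.
\end{proof}

\subsection{Proofs related to Section \ref{sec:ho}}

\begin{proof}[Proof of Theorem \ref{thm:ho}]
Apply Proposition \ref{prop:main} to the whole sample and to its two parts. The three events hold together with probability at least $1-3n^{-2}$. Write $G_j$, $Z_j$ and $\bar\delta_j$ for the quantities computed from part $j$. We may replace $\pen_{ho}$ by
\[
\pen(M)=\frac{n_1}{n}\,(P_{n_2}-P_{n_1})(Ks_{n_1}(M)-Ks_*),
\]
since the difference does not depend on $M$.

Let $u=G_1^{-1}Z_1$. We have $|u-Z_1|=O(\rho_n|Z_1|)$ and $|Z_j|^2=O(d_M/n)$. So (\ref{eq:expand}) gives
\begin{align*}
\frac n{n_1}\pen(M)&=u^\top(G_2-G_1)u+2\langle u,Z_1-Z_2\rangle+\bar\delta_2-\bar\delta_1\\
&=2|Z_1|^2-2\langle Z_1,Z_2\rangle+O(\rho_nR_M).
\end{align*}
Since $nZ=n_1Z_1+n_2Z_2$, polarization and Proposition \ref{prop:main}(c) give
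\[
2n_1n_2\langle Z_1,Z_2\rangle=n^2|Z|^2-n_1^2|Z_1|^2-n_2^2|Z_2|^2=(n-n_1-n_2)V_M+O(\rho_nnd_M).
\]
The main term vanishes, so $\langle Z_1,Z_2\rangle=O(\rho_nR_M)$. Therefore
\[
\pen(M)=2V_M/n+O(\rho_nR_M)=2\pen_{\min}(M)+O(\rho_nR_M).
\]
By (\ref{eq:diff}), $\crit(M)-\ell(M)=O(\rho_nR_M)$. Now $R_M=O(\ell(M))$ for large models, and $R_M\le\ell(M)+O((\ln n)^3/n)$ for small ones. So (\ref{eq:compare}) holds with $\delta=0$, and we conclude as in the proof of Theorem \ref{thm:opt}.
\end{proof}

The three theorems are now proved. We end with three remarks, on which the proofs do not depend.

\begin{remark}[General models]\label{rem:general}
The theorems hold for arbitrary linear models on any feature space, under (\textbf{P1})--(\textbf{P3}), (\textbf{Ap}$_u$), (\textbf{An}), (\textbf{Ab}) and (\textbf{Ae}). Indeed, the block structure was used only for Proposition \ref{prop:main}(a). In general, the matrix Chernoff inequality in the form of \cite[Theorem 1]{CDL} shows that, if $|\varphi|^2\le BD_M$ and $0<a<1$,
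\[
\mathbb P(\|G-\Id\|>a)\le2D_M\exp\Big(-\frac{ma^2}{3BD_M}\Big).
\]
Taking $a^2=3BD_Mt/m$ gives (a), with failure probability at most $2ne^{-t}$ for each model.

This covers the general assumptions (\textbf{GSA}) of \cite[Section 5.1]{S13}. They bound $\|s_M\|_\infty$ and require $\|\langle u,\varphi\rangle\|_\infty\le r_{\cM}\sqrt{D_M}\max_k|u_k|$ for all $u$. The choice $u=\varphi(x)$ then gives (\textbf{Ae}). Their hypothesis of sup-norm consistency is not needed.
\end{remark}

\begin{remark}[Unbalanced splits]
When all models are large, the auxiliary Theorem 10 of \cite{S13} also allows $n_2=o(n)$, provided that $n_1\ge cn$ and $n_2\ge n(\ln n)^\tau/D_M$ for all $M$, with $\tau\in(1,3)$. It relies on the hypothesis of sup-norm consistency for the first part of the sample. This hypothesis makes $f=Ks_{n_1}(M)-Ks_*$ bounded, uniformly in $M$, outside an event of probability $O(n^{-2})$.

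Under the same hypotheses, Proposition \ref{prop:main} gives $(P-P_{n_1})f=2V_M/n_1+O(\rho_nR_M)$ and $Pf^2=O(Pf)=O(R_M)$. Apply (\ref{eq:bern}) conditionally on the first part, with $t$ as before. Since $t/n_2=O((\ln n)^{1-\tau}R_M)$, we get $(P_{n_2}-P)f=O((\ln n)^{(1-\tau)/2}R_M)$. So (\ref{eq:compare}) holds with $\delta=0$ and $\theta_n=O(\rho_n+(\ln n)^{(1-\tau)/2})$, and that theorem follows as well.
\end{remark}

\begin{remark}[The remainder must depend on $\delta$]\label{rem:delta}
Let $X$ be uniform and let $Y$ be an independent symmetric sign, so that $b_M=0$ and $V_M=D_M$. Take $r=1$, $A_{\cM,+}=1$ and all the regular partitions allowed by (\textbf{P2}). Fix $\delta\in(1/2,1)$, put $a_n=(\ln n)^3/n$, and choose a model $M'$ with $D_{M'}/n\sim a_n/(2(1-\delta))$. This model is large.

Let the penalty be $2a_n$ on small models, $(2-\delta)\pen_{\min}$ on $M'$, and $2\pen_{\min}$ on the other large models. It satisfies (\ref{eq:large}) and (\ref{eq:small}) with $A_r=2$. On $\Omega_n$, (\ref{eq:crit}) gives $\crit(M')\sim a_n/2$, while $\crit(M)\ge(1-o(1))a_n$ for all other models. Thus $\hM=M'$ for large $n$, and $\ell(\hM)\sim a_n/(2(1-\delta))$. The model with one cell shows that $\ell(M_*)=o(a_n)$. So the coefficient of $a_n$ in (\ref{eq:oracle}) must be at least $1/(2(1-\delta))$.
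\end{remark}

\begin{thebibliography}{99}

\bibitem{Aka} H. Akaike. Information theory and an extension of the maximum likelihood principle. In \emph{Second International Symposium on Information Theory}, 267--281. Akad\'emiai Kiad\'o, 1973.

\bibitem{Arl09} S. Arlot. Model selection by resampling penalization. \emph{Electron. J. Stat.} 3:557--624, 2009.

\bibitem{Arl19} S. Arlot. Minimal penalties and the slope heuristics: a survey. \emph{J. SFdS} 160(3), 2019. arXiv:1901.07277.

\bibitem{AM} S. Arlot and P. Massart. Data-driven calibration of penalties for least-squares regression. \emph{J. Mach. Learn. Res.} 10:245--279, 2009.

\bibitem{Bar} Y. Baraud. Model selection for regression on a random design. \emph{ESAIM Probab. Stat.} 6:127--146, 2002.

\bibitem{BM} L. Birg\'e and P. Massart. Minimal penalties for Gaussian model selection. \emph{Probab. Theory Related Fields} 138:33--73, 2007.

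\bibitem{Cat} O. Catoni. PAC-Bayesian bounds for the Gram matrix and least squares regression with a random design. arXiv:1603.05229, 2016.

\bibitem{CDL} A. Cohen, M. A. Davenport and D. Leviatan. On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.} 13:819--834, 2013. Theorem 1 is used as stated in arXiv:1111.4422, with the constant $(1+a)\ln(1+a)-a\ge a^2/3$.

\bibitem{Fre} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3:100--118, 1975.

\bibitem{HR} C. Houdr\'e and P. Reynaud-Bouret. Exponential inequalities, with constants, for U-statistics of order two. In \emph{Stochastic Inequalities and Applications}, Progr. Probab. 56, 55--69. Birkh\"auser, 2003.

\bibitem{HKZ} D. Hsu, S. M. Kakade and T. Zhang. Random design analysis of ridge regression. \emph{Found. Comput. Math.} 14:569--600, 2014.

\bibitem{Ler} M. Lerasle. Optimal model selection in density estimation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48:884--908, 2012.

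\bibitem{Li} K.-C. Li. Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: discrete index set. \emph{Ann. Statist.} 15:958--975, 1987.

\bibitem{Mal} C. L. Mallows. Some comments on $C_p$. \emph{Technometrics} 15:661--675, 1973.

\bibitem{MR} P. Massart and V. Rivoirard. Concentration inequalities and cut-off phenomena for penalized model selection within a basic Rademacher framework. arXiv:2504.17559, 2025.

\bibitem{NS} F. Navarro and A. Saumard. Slope heuristics and V-fold model selection in heteroscedastic regression using strongly localized bases. \emph{ESAIM Probab. Stat.} 21, 2017. arXiv:1505.05654.

\bibitem{S12} A. Saumard. Optimal upper and lower bounds for the true and empirical excess risks in heteroscedastic least-squares regression. \emph{Electron. J. Stat.} 6:579--655, 2012. arXiv:1304.6691.

\bibitem{S13} A. Saumard. Optimal model selection in heteroscedastic regression using piecewise polynomial functions. \emph{Electron. J. Stat.} 7:1184--1223, 2013. arXiv:1104.1050.

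\bibitem{S17} A. Saumard. A concentration inequality for the excess risk in least-squares regression with random design and heteroscedastic noise. arXiv:1702.05063, 2017.

\bibitem{S18} A. Saumard. On optimality of empirical risk minimization in linear aggregation. \emph{Bernoulli} 24, 2018. arXiv:1605.03433.

\end{thebibliography}

\end{document}
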